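\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\KK{\mathbb{K}}
\def\Hn{\mathcal{H}^{n-1}}
\def\tu{\tilde u}

\begin{document}
\title{Singular sets of solutions made from characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the size of singular sets for smooth first order equations, without assuming convexity. For Riemannian and Finsler distance functions, the singular set is known to have locally finite $(n-1)$-dimensional Hausdorff measure. We prove the same for every continuous solution made from characteristics, and indeed for the whole caustic and Maxwell set, provided the Jacobian of the characteristic map nowhere vanishes to infinite order. We then show that this condition holds automatically, for all smooth noncharacteristic data, when the Hamiltonian is strongly convex, generic, analytic, has constant coefficients, or is built from H\"ormander vector fields. In particular, the cut locus of a point in a compact sub-Riemannian manifold of step two has finite measure.
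\end{abstract}

\section{Introduction}

Our subject is a first order equation
\begin{equation}\label{HJ}
H(y,u(y),du(y))=0
\end{equation}
on a manifold $M$ of dimension $n\geq2$, where $H$ and the initial or boundary data are $C^\infty$.

The method of characteristics yields an $n$-manifold $V$, a map $F:V\to M$ and a function $\tu$ on $V$, so that $\tu\circ F^{-1}$ is a multivalued solution. Many solutions of interest are obtained by choosing one of its values at each point. This is the case for the viscosity solution of the usual convex problems, and for the minimax solution of nonconvex ones. Following Angulo and Guijarro \cite{AG}, we say that they are \emph{made from characteristics}. Such a solution, if continuous, can only be singular on the \emph{caustic}, where $F$ degenerates, or on the \emph{Maxwell set}, where two branches take the same value. For a distance function the singular set is the cut locus, which need not be triangulable even for a smooth metric \cite{GS}.

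The main theorem about the size of this set is that its $\Hn$ measure is locally finite. It is due to Hebda \cite{He} and Itoh \cite{It} for surfaces, to Itoh and Tanaka \cite{IT} for Riemannian manifolds, and to Li and Nirenberg \cite{LN} for Finsler manifolds and strongly convex Hamiltonians; see also \cite{CaR}. Angulo and Guijarro extended it to all balanced split loci, and pointed to the task of proving it for other equations \cite[Section 2.4]{AG}. The proofs in arbitrary dimension all show that the time at which a characteristic meets the singular set is Lipschitz. This statement depends on strong convexity and on a minimizing or balancing property, and it is false for degenerate equations.

Less is known outside that setting. For selected branches of general multivalued solutions there are rectifiability results \cite{Me}, and smoothness on an open set of full measure \cite{PPS}. For the subelliptic eikonal equation in a smooth domain, the singular set has Lebesgue measure zero \cite{ACS}. A sub-Riemannian cut locus has empty interior \cite{Ag}, and away from its base point it is subanalytic if the structure is analytic and has no abnormal minimizers \cite{Ag2}.

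Our goal is a finiteness theorem that covers all these equations at once. We prove that the caustic and the \emph{whole} Maxwell set have finite measure whenever $\det dF$ vanishes only to finite order, and that simple conditions on $H$ force this for all data. The proof ignores the cut time. We count the crossings of branches over a line, using Yomdin's method of Taylor approximation \cite{Y}, and bound their number by an arbitrarily small power of an integrable function of the line.

\subsection{Outline}

Section 2 contains the statements, some examples and the limits of the method. Section 3 collects three preliminary lemmas. In section 4 we show that the Jacobian has finite order. Section 5 derives the main theorems from a bound for the number of crossings over a line, and section 6 proves that bound.

\section{Statement of results}

\subsection{Setting}

We write $(y,z,p)$ for a point of $M$, a real number and a covector at $y$. Hausdorff measures and balls refer to any smooth Riemannian metric.

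\begin{dfn}
A \emph{Legendrian} over $M$ is an $n$-manifold $V$ with a smooth injective immersion $x\mapsto(F(x),\tu(x),P(x))$ into the space of triples $(y,z,p)$, such that
\begin{equation}\label{leg}
d\tu=\sum_i P_i\,dF_i .
\end{equation}
It is a \emph{multivalued solution} of \eqref{HJ} if $H(F,\tu,P)=0$.
\end{dfn}

The usual source of multivalued solutions is the characteristic system
\begin{equation}\label{char}
\dot y=H_p,\qquad \dot z=p\cdot H_p,\qquad \dot p=-H_y-H_z\,p .
\end{equation}
Start it from smooth noncharacteristic data along a hypersurface. Then $V$ has coordinates $(s,\xi)$, where $\xi$ is in the hypersurface and $s$ ranges over an interval containing $0$, and $dF$ is invertible at $s=0$. We say that $V$ \emph{issues from noncharacteristic data}. The immersion is injective as long as no characteristic returns to the initial data, which is automatic for evolution equations.

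\begin{dfn}
Let $J=\det dF$, computed in local coordinates. We say $V$ is of \emph{finite type} if $J$ vanishes to infinite order at no point. For $K\subset V$ compact, the \emph{caustic} and the \emph{Maxwell set} of $K$ are
\begin{align*}
\mathcal C_K&=\{F(x):x\in K,\ J(x)=0\},\\
\mathcal M_K&=\{F(x): x,x'\in K,\ x\neq x',\ F(x)=F(x'),\ \tu(x)=\tu(x')\}.
\end{align*}
We put $\Sigma_K=\mathcal C_K\cup\mathcal M_K$.
\end{dfn}

\begin{dfn}
A continuous function $u$ on an open set $O\subset M$ is \emph{made from} $V$ if every point of $O$ has a neighborhood over which the graph of $u$ is contained in $(F,\tu)(K)$, for some compact $K\subset V$. We write $Sing(u)$ for the complement in $O$ of the largest open set where $u$ is $C^\infty$.
\end{dfn}

This is the notion used in \cite{AG}, with continuity and local compactness added. No rule is imposed on the choice of the branch.

\subsection{Results}

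\begin{theorem}\label{main}
Let $V$ be a Legendrian of finite type and let $K\subset V$ be compact. Then $\Sigma_K$ is compact and $\Hn(\Sigma_K)<\infty$. Moreover, for every $\varepsilon>0$ there is $C$ such that
\begin{equation}\label{density}
\Hn(\Sigma_K\cap B(y,r))\leq C\,r^{n-1-\varepsilon}\qquad\text{for all }y\in M,\ 0<r\leq1 .
\end{equation}
If $u$ is made from $V$, then $Sing(u)$ has locally finite $\Hn$ measure, and $du$ is locally a special function of bounded variation ($SBV$).
\end{theorem}

The hypothesis concerns $V$, which in practice is not known. The next theorem replaces it with conditions on the equation.

\begin{theorem}\label{type}
A multivalued solution $V$ of \eqref{HJ} is of finite type in each of the following cases.
\begin{enumerate}
\item[(a)] For every $(y,z,p)$ and every covector $w\neq0$, the function $s\mapsto H(y,z,p+sw)$ does not vanish to infinite order at $s=0$.
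\item[(b)] $H=\frac12\sum_{i=1}^m p(X_i)^2+p(X_0)+W(y,z)$, where the smooth vector fields $X_0,\dots,X_m$ and their iterated brackets span $TM$.
\item[(c)] $V$ issues from noncharacteristic data, and either $H$ is real analytic, or $M=\RR^n$ and $H$ depends only on $p$.
\end{enumerate}
\end{theorem}

\paragraph{Remark.} Condition (a) holds if $H_{pp}>0$, and for the Finsler eikonal equation. It also holds for a residual set of Hamiltonians. Indeed, vanishing of the derivatives of orders $0,\dots,3n$ imposes $3n+1$ independent conditions on the jet of $H$, while $(y,z,p,[w])$ ranges over a manifold of dimension $3n$, so Thom's transversality theorem applies. In none of the three cases do the data need to be generic or analytic.

\medskip
We give three applications. The first one concerns arbitrary Hamiltonians with constant coefficients.

\begin{theorem}\label{cauchy}
Let $h$ and $g$ be smooth functions on $\RR^d$, with $dg$ bounded, and consider
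$$u_t+h(du)=0\quad\text{for }t>0,\qquad u(0,\cdot)=g .$$
The singular set of any continuous function whose graph lies in the wave front of this problem has locally finite $\mathcal H^d$ measure. This applies to the minimax solution \cite{Ch}, and to the viscosity solution if either $h$ or $g$ is convex.
\end{theorem}

The second one concerns Hamiltonians that depend on $u$, which \cite{LN} treats only under special additional conditions.

\begin{theorem}\label{dirichlet}
Let $\Omega\subset\RR^n$ be a bounded smooth domain. Let $H$ be smooth, with $H_{pp}>0$ and $H\to\infty$ as $|p|\to\infty$. Let $u\in C(\overline\Omega)$ be a viscosity solution of \eqref{HJ} with $u=0$ on $\partial\Omega$ and $H(y,u(y),0)<0$ on $\overline\Omega$. Then $\Hn(Sing(u))<\infty$.
\end{theorem}

The third one is the subelliptic version of the theorem of Itoh--Tanaka and Li--Nirenberg.

\begin{theorem}\label{subriem}
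Let $X_1,\dots,X_m$ be smooth vector fields whose iterated brackets span $TM$, and assume their Carnot--Carath\'eodory distance $d$ is complete. Let $A\subset M$ be a compact smooth submanifold, and put $v=\frac12d(A,\cdot)^2$. Then $Sing(v)$ has locally finite $\Hn$ measure in the open set where $v$ is locally Lipschitz in charts.

In particular, the cut locus $Sing(d(y_0,\cdot)^2)$ of a point $y_0$ in a complete sub-Riemannian manifold has locally finite $\Hn$ measure
\begin{enumerate}
\item in all of $M$, if the distribution has step two;
\item in $M\setminus\{y_0\}$, if there are no nontrivial abnormal minimizers.
\end{enumerate}
\end{theorem}

\subsection{Examples}

Theorem \ref{main} goes beyond \cite{IT} already in a complete Riemannian manifold. It shows that the points joined to $y_0$ by two different geodesics of the same length, at most $T$, form a set of finite $\Hn$ measure, whether or not the geodesics minimize. The same holds for the centers of the spheres of radius at most $T$ that are bitangent to a compact smooth hypersurface of $\RR^n$. (Use the Legendrian of section \ref{sec:sr}.)

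Next consider, in one space variable,
$$u_t+\tfrac12b(t)^2u_y^2=0,\qquad u(0,\cdot)=g .$$
This has the form (b), with $X_0=\partial_t$ and $X_1=b(t)\partial_y$, and the bracket condition says that $b$ has no zero of infinite order. With $B(t)=\int_0^tb^2$, the viscosity solution is
$$u(t,y)=\min_\xi\Big\{g(\xi)+\frac{(y-\xi)^2}{2B(t)}\Big\}.$$

Take $b=\sqrt3\,(t-1)$ and $g=\cos\xi$. The characteristic from a small $\xi\neq0$ meets the singular set at $y=0$, when $1+(t-1)^3=\xi/\sin\xi$. Hence $t-1\sim(\xi^2/6)^{1/3}$. Our theorems apply, although the cut time is not Lipschitz.

Now let $b=0$ for $t\geq1$, with $B(1)=1$. Let $\phi$ be smooth and convex, with $\phi''=1$ outside a compact set, and affine with different slopes $a_k$ on infinitely many intervals. For $g=\phi-\xi^2/2$ and $t\geq1$ we get $u=y^2/2-\phi^*(y)$, where $\phi^*$ is the Legendre transform. This function has a corner along each half line $y=a_k$, so $Sing(u)$ has infinite length in a bounded region. Thus neither finite type nor the bracket condition can be dropped.

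\subsection{Extensions}

Our argument uses many derivatives. In the strongly convex case it does not reach the $C^{2,1}$ boundaries allowed in \cite{LN}.

Two situations are left out. For nonconvex $H$, characteristics can be emitted from the singular set of the viscosity solution, which is then not made from $V$. In sub-Riemannian geometry, we say nothing about the points where the squared distance is not Lipschitz. Their measure is the subject of the minimizing Sard conjecture.

\section{Preliminaries}

\subsection{Functions of finite order}

The following facts are standard.

\begin{lem}\label{order}
Let $J$ be a smooth function that nowhere vanishes to infinite order. Then $\{J=0\}$ is covered by countably many smooth hypersurfaces. On each compact set, $|J|^{-1/l}$ is integrable for all large integers $l$.
\end{lem}
\begin{proof}
At a zero of order $m$, some derivative of order $m-1$ vanishes and has nonzero differential. This gives the first claim.

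Near such a zero, choose coordinates in which $|\partial_1^mJ|\geq c>0$. Suppose $\{|J|\leq\tau\}$ meets a line parallel to the first axis in a set of measure $e>0$. That set contains $m+1$ points at mutual distances at least $e/2m$. The $m$-th divided difference at those points gives $c/m!\leq(m+1)\tau(2m/e)^m$. By Fubini's theorem, $\{|J|\leq\tau\}$ has local volume $O(\tau^{1/m})$, and any $l>m$ works.
\end{proof}

\subsection{A counting lemma}

The next lemma and its proof follow the method of Yomdin \cite{Y}.

\begin{lem}\label{count}
Let $\Phi$ be a smooth map from a Riemannian $N$-manifold to $\RR^N$, and let $Q$ be a compact subset. For every $\eta>0$ there is $C$ such that, for all $b\in\RR^N$ and $0<\delta\leq1$,
$$\sharp\{x\in Q:\ \Phi(x)=b,\ |\det d_x\Phi|\geq\delta\}\leq C\delta^{-\eta}.$$
\end{lem}
\begin{proof}
We may work in a chart and assume $\delta$ is small. Fix an integer $k>3$ and cover $Q$ by $O(r^{-N})$ cubes of side $r=\delta^{3/k}$. On the double of each cube, $\Phi$ is within $C\delta^3$, in the $C^1$ norm, of a Taylor polynomial $T$ of degree $k$.

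Let $x$ be one of the points to be counted in the cube, and let $L=d_x\Phi$. Then $\|L^{-1}\|\leq C/\delta$. On $B(x,3\delta^{3/2})$, both $L^{-1}d\Phi$ and $L^{-1}dT$ are within $1/2$ of the identity, and $|L^{-1}(T(x)-b)|\leq C\delta^2$. Hence $\xi\mapsto\xi-L^{-1}(T(\xi)-b)$ is a contraction of $\overline B(x,\delta^{3/2})$, and this ball contains a nondegenerate solution of $T=b$. As $\Phi$ is injective on $B(x,3\delta^{3/2})$, different points $x$ give different solutions.

By B\'ezout's theorem, $T=b$ has at most $k^N$ nondegenerate solutions. The total count is at most $Ck^N\delta^{-3N/k}$, and $k$ is arbitrary.
\end{proof}

\subsection{Generalities on solutions made from characteristics}

\begin{lem}\label{select}
The set $\Sigma_K$ is compact. If $u$ is continuous on an open set $O$ and its graph lies in $(F,\tu)(K)$, then $u$ is smooth on $O\setminus\Sigma_K$. On this set $du$ is bounded and, in charts, $D^2u$ is integrable.
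\end{lem}
\begin{proof}
Take a convergent sequence of pairs $(x,x')$ as in the definition of $\mathcal M_K$. Its limit is either another such pair or a diagonal point near which $F$ is not injective. In the second case $J$ vanishes there. So $\Sigma_K$ is compact.

If $y\in O\setminus\Sigma_K$, then $F^{-1}(y)\cap K$ consists of finitely many regular points, at which $\tu$ takes different values. Near $y$, the set $(F,\tu)(K)$ is therefore contained in finitely many disjoint smooth graphs. By continuity, $u$ follows one of them. Thus $u=\tu\circ\sigma$ for a smooth section $\sigma:O\setminus\Sigma_K\to K$ of $F$, and $du=P\circ\sigma$ by \eqref{leg}. Changing variables, the integral of $|D^2u|$ is bounded by the integral over $K$ of $|dP\,(dF)^{-1}|\,|J|$, which is a bounded function.
\end{proof}

\section{$J$ has finite order}

It is classical that a Legendrian on which $F$ has constant rank meets the fibers in pieces of affine subspaces. We prove a version of this fact for formal power series.

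Suppose $J$ vanishes to infinite order at $x_0$. Choose coordinates centered at $x_0$, and coordinates near $F(x_0)$. Replace each smooth function on $V$ by its Taylor series at $x_0$, and let $\KK$ be the field of fractions of $\RR[[x_1,\dots,x_n]]$. An element $Y\in\KK^n$ acts on $\KK$ as the derivation $\sum Y^a\partial_a$. The matrix $dF$ is singular over $\KK$. Let $\mathcal N$ be its kernel, $\mathcal I$ its image, and $\mathcal W$ the annihilator of $\mathcal I$. Then $\dim\mathcal N=\dim\mathcal W\geq1$.

\begin{lem}\label{formal}
For all $j\geq0$ and $w_1,\dots,w_j\in\mathcal W$, we have
$$D_p^jH(F,\tu,P)(w_1,\dots,w_j)=0\quad\text{in }\KK .$$
\end{lem}
\begin{proof}
Let $Y\in\mathcal N$. By \eqref{leg}, $Y\tu=0$. Differentiating \eqref{leg} gives $\sum dP_i\wedge dF_i=0$, and contracting with $Y$ gives $\sum(YP_i)\,dF_i=0$. Thus $YP\in\mathcal W$. Since $(F,\tu,P)$ is an immersion, $Y\mapsto YP$ is injective on $\mathcal N$, so it maps $\mathcal N$ onto $\mathcal W$.

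If $w\in\mathcal W$, then $\sum w_i\,dF_i=0$. The Lie derivative of this identity along $Y$ is $\sum(Yw_i)\,dF_i=0$, because $YF_i=0$. Thus $Yw\in\mathcal W$.

We now argue by induction on $j$. The case $j=0$ is the equation. Given $w_{j+1}\in\mathcal W$, write it as $YP$ with $Y\in\mathcal N$, and apply $Y$ to the identity of order $j$. The terms containing some $Yw_i$ vanish by induction, and $YF=0$, $Y\tu=0$. What remains is the identity of order $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type}]
In cases (a) and (b), assume $J$ vanishes to infinite order at $x_0$.

(a) Clearing denominators, choose $0\neq w\in\mathcal W$ whose entries are power series. Its restriction to a suitable line $x=sv$ is $s^e(w_0+O(s))$, with $w_0\neq0$ a real covector. Restrict the identity $D_p^jH(w,\dots,w)=0$ to that line and take the coefficient of $s^{je}$. We find $D_p^jH(w_0,\dots,w_0)=0$ at the image of $x_0$, for every $j$. This contradicts (a).

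(b) For $w\in\mathcal W$, the case $j=2$ of the lemma reads $\sum_{i\geq1}w(X_i\circ F)^2=0$. A sum of squares in $\KK$ vanishes only if each term does. So $X_i\circ F\in\mathcal I$ for $i\geq1$, and the case $j=1$ then gives $X_0\circ F\in\mathcal I$.

If $X\circ F=dF(Y)$ and $X'\circ F=dF(Y')$ with $Y,Y'\in\KK^n$, the chain rule gives $[X,X']\circ F=dF([Y,Y'])$. Hence every iterated bracket, composed with $F$, lies in $\mathcal I$. Some $n$ of these brackets are independent at $F(x_0)$, so $\mathcal I=\KK^n$. This contradicts $\mathcal W\neq0$.

(c) If $H$ is analytic, a solution of \eqref{char} and the solutions of its linearization are analytic in $s$. So $s\mapsto J(s,\xi)$ is analytic in analytic charts, and the set of its zeros of infinite order is open and closed. This set does not contain $s=0$, so it is empty. If $H=H(p)$, then $F(s,\xi)$ is affine in $s$, and $J(\cdot,\xi)$ is a nonzero polynomial.
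\end{proof}

\section{Proof of the main theorems}

Theorem \ref{main} is local in $M$, so assume $M=\RR^n$. Let $V$ be of finite type and let $K\subset V$ be compact. Write $\pi_i:\RR^n\to\RR^{n-1}$ for the map that forgets the $i$-th coordinate.

An \emph{$i$-crossing} is a pair of different points $x,x'\in K$, with $J\neq0$ at both, such that
\begin{equation}\label{crossing}
F(x)=F(x'),\qquad\tu(x)=\tu(x'),\qquad |P_i(x)-P_i(x')|\geq\frac{|P(x)-P(x')|}{\sqrt n}.
\end{equation}
For $a\in\RR^{n-1}$, let $N_i(a)$ be the number of $i$-crossings with $\pi_iF(x)=a$, plus the number of zeros $x\in K$ of $J$ with $\pi_iF(x)=a$. We prove the following in section 6.

\begin{prop}\label{line}
There is a locally integrable function $\Lambda_i\geq1$ on $\RR^{n-1}$ such that, for every $\eta>0$, we have $N_i\leq C_\eta\Lambda_i^\eta$ almost everywhere.
\end{prop}

\subsection{Proof of Theorem \ref{main}}

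Consider the pairs of different regular points with the same values of $F$ and $\tu$. By injectivity, $P(x)\neq P(x')$ for such a pair, and these covectors are the differentials of the two local branches. So the pairs form an $(n-1)$-manifold, which $F$ immerses in $\RR^n$ with normal $P(x)-P(x')$. At an $i$-crossing, the restriction of $\pi_i$ to this immersed hypersurface has Jacobian at least $1/\sqrt n$. Every point of $\mathcal M_K\setminus\mathcal C_K$ comes from an $i$-crossing for some $i$.

By Lemma \ref{order}, $\mathcal C_K$ is countably $(n-1)$-rectifiable. At almost every one of its points, some $\pi_i$ has Jacobian at least $1/\sqrt n$ on the tangent plane. Apply the area formula \cite[3.2.22]{Fe} to both parts of $\Sigma_K$. For any ball $B$ and $0<\eta<1$ we get
$$
\Hn(\Sigma_K\cap B)\leq C\sum_i\int_{\pi_i(B)}\Lambda_i^\eta\,da
\leq C\sum_i|\pi_i(B)|^{1-\eta}\Big(\int_{\pi_i(B)}\Lambda_i\,da\Big)^{\eta}.
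$$
As $\Sigma_K$ is compact by Lemma \ref{select}, this proves both $\Hn(\Sigma_K)<\infty$ and \eqref{density}.

Let $u$ be made from $V$. By Lemma \ref{select}, locally $Sing(u)\subset\Sigma_K$, and $du$ is bounded and of class $W^{1,1}$ off $\Sigma_K$. A bounded function that is $W^{1,1}$ off a closed set of finite $\Hn$ measure is in $SBV$ \cite[Proposition 4.4]{AFP}. \qed

\subsection{Proof of Theorem \ref{cauchy}}

Here $V=\RR\times\RR^d$. With $p=dg(\xi)$, its maps are
$$F(t,\xi)=(t,\xi+t\,h'(p)),\qquad \tu=g(\xi)+t\,(p\cdot h'(p)-h(p)),\qquad P=(-h(p),p).$$
The wave front is $(F,\tu)(V)$. By Theorem \ref{type}(c), $V$ is of finite type. Since $dg$ is bounded, $F$ is proper, so any continuous function with graph in the front is made from $V$. Theorem \ref{main} gives the first claim. The minimax solution is such a function by construction.

When $h$ or $g$ is convex, the viscosity solution is given, respectively, by \cite{BE}
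$$
\min_\xi\Big\{g(\xi)+t\,h^*\Big(\frac{y-\xi}t\Big)\Big\},\qquad
\max_p\big\{y\cdot p-g^*(p)-t\,h(p)\big\}.
$$
At a minimizer of the first formula, $dg(\xi)\in\partial h^*((y-\xi)/t)$. At a maximizer of the second, $\xi:=y-t\,h'(p)\in\partial g^*(p)$. In both cases $(t,y)=F(t,\xi)$ and the value is $\tu(t,\xi)$. \qed

\subsection{Proof of Theorem \ref{dirichlet}}

On the open set where $H(y,z,0)<0$, let $\varphi(y,z,\cdot)$ be the support function of the convex body $\{p:H(y,z,p)\leq0\}$, and let $\varphi^\circ(y,z,\cdot)$ be its gauge. Both are smooth away from the origin, and $H=0$ is equivalent to $\varphi^\circ=1$. Let $V$ issue from the inward conormals of $\partial\Omega$, with $z=0$ and $\varphi^\circ=1$. Along the characteristics of $\varphi^\circ=1$ we have $z=s$, so the immersion is injective. By Theorem \ref{type}(a), $V$ is of finite type.

The function $u$ solves the frozen equation $H(y,u(y),du)=0$, for which $0$ is a strict subsolution. By uniqueness \cite{Is} and the representation formula \cite[Chapter 5]{Li}, $u$ is the distance from $\partial\Omega$ for the length $\int\varphi(\gamma,u(\gamma),\dot\gamma)$. Given $y\in\Omega$, take a minimizing curve $\gamma:[0,T]\to\overline\Omega$ from $\partial\Omega$ to $y$, with $u(\gamma(s))=s$. Then $\varphi(\gamma,s,\dot\gamma)=1$.

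Extend $u$ by zero. Let $\beta$ be a curve uniformly close to $\gamma$, with $\beta(0)\in\partial\Omega$ and $\varphi(\beta,s,\dot\beta)=1$. The function $e(s)=u(\beta(s))-s$ satisfies $e(0)=0$ and
$$\dot e\leq\varphi(\beta,u(\beta),\dot\beta)-\varphi(\beta,s,\dot\beta)\leq C|e| .$$
So $e\leq0$, and $\beta$ cannot reach $y$ before time $T$. Thus $\gamma$ is locally time optimal for the smooth control system $\dot\beta=\omega/\varphi(\beta,s,\omega)$, $\omega\in S^{n-1}$.

Pontryagin's principle \cite{AS} gives a covector $p(s)\neq0$, conormal to $\partial\Omega$ at $s=0$, with $\dot\gamma=\varphi^\circ_p$ and $\dot p=-\varphi^\circ_y$. The conormal is the inward one, because $p(\dot\gamma)>0$. By homogeneity, $(\gamma,s,p/\varphi^\circ)$ solves \eqref{char} for the Hamiltonian $\varphi^\circ-1$.

Let $K$ be the set of $(s,\xi)\in V$, $s\geq0$, such that the characteristic from $\xi$ stays over the graph of $u|_{\overline\Omega}$ during $[0,s]$. These characteristics remain in a compact set, so $K$ is compact. We have shown that $(F,\tu)(K)$ contains the graph of $u|_{\overline\Omega}$. Lemma \ref{select} and Theorem \ref{main} finish the proof. \qed

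\subsection{Proof of Theorem \ref{subriem}}\label{sec:sr}

Let $h=\frac12\sum p(X_i)^2$, and let $\Phi_t$ be its Hamiltonian flow on $T^*M$. The flow is complete: base points stay in compact balls, and covectors solve a linear equation with bounded coefficients. Let $V$ be the conormal bundle of $A$, with
$$(F(\lambda),P(\lambda))=\Phi_1(\lambda),\qquad\tu(\lambda)=h(\lambda).$$
The Liouville form $\theta$ vanishes on $V$ and satisfies $\Phi_t^*\theta=\theta+t\,dh$. So $V$ is a Legendrian.

To see that it is of finite type, map $(t,\lambda)\in(0,\infty)\times V$ to the point $(t,F(t\lambda))$, the value $t\,h(\lambda)$ and the covector $(-h(\lambda),\Phi_t\lambda)$. This is a multivalued solution of $u_t+h(y,du)=0$. Theorem \ref{type}(b) applies with $X_0=\partial_t$. The Jacobian is $t^kJ(t\lambda)$, where $k$ is the codimension of $A$. If $J$ vanished to infinite order at $\lambda$, this Jacobian would do so at $(1,\lambda)$. Hence $V$ is of finite type.

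It remains to see that $v$ is made from $V$ wherever it is Lipschitz. We use an argument from \cite{RT,Ag}. Let $v$ be $L$-Lipschitz near a closed coordinate ball $\overline B$. At a dense set of points $y\in B$, some smooth function $\psi$ touches $v$ from below, and then $|d\psi(y)|\leq L$. A minimizer $\gamma:[0,1]\to M$ from $A$ to $y$, with control $\omega$, is a local minimizer of
$$\tfrac12\int_0^1|\omega|^2-\psi(\gamma(1))$$
among trajectories that start in $A$ and have free endpoint. The first order conditions say that $\gamma$ is the projection of $\Phi_t\lambda$, with $\lambda\in V$ and $\Phi_1\lambda=d\psi(y)$. In particular $v(y)=h(\lambda)$. All these $\lambda$ lie in the compact set
$$K=V\cap\Phi_{-1}\{(y,p):y\in\overline B,\ |p|\leq L\}.$$
By density, the graph of $v$ over $B$ lies in $(F,\tu)(K)$, and Theorem \ref{main} applies.

Finally, $d(y_0,\cdot)^2$ is locally Lipschitz on $M$ when the distribution has step two \cite{AL}. It is locally semiconcave, hence locally Lipschitz, on $M\setminus\{y_0\}$ when there are no nontrivial abnormal minimizers \cite{CR}. \qed

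\section{Proof that few crossings lie over a line}

We prove Proposition \ref{line} for $i=1$. Write $F=(t,G)$, with $G=(F_2,\dots,F_n)$, and $q=P_1$. Fix a Riemannian metric on $V$, and define a vector field $Y$ by
$$df\wedge dF_2\wedge\dots\wedge dF_n=(Yf)\,\mathrm{vol}\qquad\text{for all functions }f .$$
Then $YG=0$, $|Y|=|dF_2\wedge\dots\wedge dF_n|$, and we may take $J=Yt$. If $V$ is not orientable, $Y$ and $J$ are defined up to a common sign, which plays no role.

Choose open sets $K\subset U_0\Subset U\Subset V$. By Lemma \ref{order}, fix an integer $l\geq 1$ with $|J|^{-1/l}$ integrable on $U$. By Sard's theorem, almost every $a$ is a regular value of $G$. Then $\Gamma=G^{-1}(a)$ is a smooth curve made of orbits of $Y$, and
\begin{equation}\label{duq}
d\tu=q\,dt\quad\text{on }\Gamma .
\end{equation}
Let $s$ be the time parameter of $Y$, and define
$$\Lambda(a)=1+\int_{\Gamma\cap U}|J|^{-1/l}\,ds .$$
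As $ds$ is arc length divided by the Jacobian of $G$, the coarea formula shows that $\Lambda-1$ is integrable.

From now on, $a$ is a regular value with $\Lambda=\Lambda(a)<\infty$. Constants $c,C>0$ do not depend on $a$. We call a positive quantity \emph{tame} if it is at least $c\Lambda^{-C}$. We say a set has \emph{few} elements if their number is at most $C_\eta\Lambda^\eta$ for every $\eta>0$. We must show that $\Gamma\cap K$ carries few zeros of $J$ and few $1$-crossings.

\subsection{Structure of $\Gamma$ at small scales}

The \emph{duration} of an arc of $\Gamma$ is its measure for $ds$. As $J$ is bounded on $U$, the total duration of $\Gamma\cap U$ is at most $C\Lambda$.

By Gronwall's inequality, there is $h_0>0$ with the following property. Any piece of orbit that meets $U_0$ and lasts at most $h_0$ lies in $U$ and in one of finitely many charts, where
\begin{equation}\label{gronwall}
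|Y(x')-Y(x)|\leq\tfrac12|Y(x)|
\end{equation}
for any two of its points. In particular, such a piece of $\Gamma$ is an embedded arc. We call it a \emph{segment}. All derivatives along $Y$ of a fixed smooth function are bounded on segments.

\begin{lem}\label{small}
There are tame numbers $h_1,h_2,\rho_0$, with $2h_2\leq h_1\leq h_0$, such that:
\begin{enumerate}
\item[(i)] An arc $I\subset\Gamma\cap U$ of duration $h$ satisfies $\int_I|J|\,ds\geq h^{l+1}\Lambda^{-l}$. Hence $\sup_I|J|\geq(h/\Lambda)^l$.
\item[(ii)] A segment of duration at most $h_1$ contains at most $l$ zeros of $J$.
\item[(iii)] The function $q$ is strictly monotone on the segment of duration $2h_2$ centered at any zero of $J$ in $\Gamma\cap U_0$.
\item[(iv)] Two points of $\Gamma\cap K$ at distance at most $\rho_0$ are joined by a segment of duration at most $h_2$.
\end{enumerate}
The constant in $h_2$ may be taken as small as we wish.
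\end{lem}
\begin{proof}
(i) is H\"older's inequality:
$$h\leq\Big(\int_I|J|\,ds\Big)^{\frac1{l+1}}\Big(\int_I|J|^{-1/l}ds\Big)^{\frac l{l+1}} .$$
Apply it to a segment of duration $h_0$, and use \eqref{gronwall} and $|J|\leq C|Y|$. We obtain
\begin{equation}\label{Ylow}
|Y|\geq c\Lambda^{-l}\quad\text{on }\Gamma\cap U_0 .
\end{equation}

(ii) If a segment of duration $h$ contains $l+1$ zeros, the interpolation formula gives $|J|\leq Ch^{l+1}$ on it. By (i), $h\geq c\Lambda^{-l}$. Take $h_1$ to be a smaller multiple of $\Lambda^{-l}$.

(iii) At a zero of $J$ we have $YF=0$ and $Y\tu=0$. Since $(F,\tu,P)$ is an immersion, $|YP|\geq c|Y|$ there. Contracting $\sum dP_i\wedge dF_i=0$ with $Y$ gives
$$(Yq)\,dt+\sum_{i\geq2}(YP_i)\,dF_i=0 .$$
For fixed $i\geq2$, take the wedge product with all $dF_j$, $j\geq2$, $j\neq i$. We find $|YP_i|\,|Y|\leq C|Yq|$, and this is trivially true for $i=1$. Therefore $|Yq|\geq c|Y|^2\geq c\Lambda^{-2l}$ at the zero. As $Y^2q$ is bounded, $h_2$ can be any small multiple of $\Lambda^{-2l}$.

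(iv) Work in a chart around $x\in\Gamma\cap K$, and put $\nu=|Y(x)|$. The singular values of $d_xG$ are bounded and their product is comparable to $\nu$, so the least one is at least $c\nu$. Let $\ell(\xi)=\langle\xi-x,Y(x)/\nu\rangle$. The differential of $(\ell,G)$ at $x$ has inverse of norm at most $C/\nu$. So $(\ell,G)$ is injective on a ball of radius $c\nu$ around $x$.

By \eqref{gronwall}, the orbit through $x$ stays in this ball for $|s|\leq c'$, and $\ell$ increases along it at rate at least $\nu/2$. Hence every $x'\in\Gamma$ with $|x'-x|\leq c'\nu/2$ lies on this orbit, at a time $|s|\leq2|x'-x|/\nu$. By \eqref{Ylow}, a small multiple of $\Lambda^{-3l}$ serves as $\rho_0$.
\end{proof}

\subsection{Levels with few points}

\begin{lem}\label{levels}
Let $k\in\{1,2\}$, and let $f:V^k\to\RR^k$ be a smooth map that does not depend on $a$. Every box in $\RR^k$ of tame volume contains a value that has few preimages in $(\Gamma\cap U)^k$, all of them regular points of $f|_{\Gamma^k}$.
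\end{lem}
\begin{proof}
Let $D$ be the Jacobian of $f|_{\Gamma^k}$ with respect to the time parameters. By the area formula, the values taken on $(\Gamma\cap U)^k\cap\{|D|\leq\delta\}$ form a set of volume at most $\delta(C\Lambda)^k$. For a suitable tame $\delta$, this is less than the volume of the box. So the box contains a value $b$ all of whose preimages satisfy $|D|>\delta$.

By the definition of $Y$, the function $D$ is, up to sign, the Jacobian of the map $(f,G)$ on $V$ if $k=1$, and of the map $(f(x,x'),G(x),G(x'))$ on $V^2$ if $k=2$. These are fixed maps between spaces of equal dimension. Lemma \ref{count} bounds the number of preimages by $C_\eta\delta^{-\eta}$ for every $\eta>0$. As $\delta$ is tame, they are few.
\end{proof}

Fix a smooth function $\chi$, supported in $U_0$ and equal to $1$ near $K$. We may assume that $\chi=1$ on every segment of duration at most $h_2$ that meets $K$. By Lemma \ref{levels}, there is $\tau\in(0,1)$ such that $\Gamma_0=\Gamma\cap\{\chi\geq\tau\}$ is a compact curve with few boundary points.

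\begin{lem}\label{branches}
The function $J$ has few zeros on $\Gamma_0$. Removing these zeros and the boundary points from $\Gamma_0$ leaves few open arcs, on each of which $t$ is strictly monotone.
\end{lem}
\begin{proof}
By Lemma \ref{levels}, choose $0<b<(h_1/\Lambda)^{2l}$ such that $J^2=b$ at few points of $\Gamma\cap U$. By Lemma \ref{small}(i), the segment of duration $h_1$ starting at any zero in $\Gamma_0$ contains one of those points. By Lemma \ref{small}(ii), each of them serves at most $2l$ zeros. So the zeros are few.

A closed component of $\Gamma_0$ contains a zero of $J=Yt$. Hence what remains is a union of open arcs whose ends are among the removed points.
\end{proof}

We call these arcs \emph{branches}. On a branch $\alpha$, we regard $\tu$ and $q$ as functions $\tu_\alpha$ and $q_\alpha$ of $t$. By \eqref{duq}, $\tu_\alpha'=q_\alpha$. By Lemma \ref{small}(i) and the bound on $Yq$,
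\begin{equation}\label{holder}
|q_\alpha(t)-q_\alpha(\bar t)|\leq C\big(\Lambda^l|t-\bar t|\big)^{\frac1{l+1}} .
\end{equation}

\subsection{Conclusion}

The zeros of $J$ were counted in Lemma \ref{branches}. We divide the $1$-crossings $(x,x')$ on $\Gamma$ in two classes.

\paragraph{Near crossings.} Suppose $x$ and $x'$ are at distance at most $\rho_0$. By Lemma \ref{small}(iv), they are joined by a segment of duration at most $h_2$. As $t(x)=t(x')$, this segment contains a zero of $J$, which lies in $\Gamma_0$. So both points belong to the segment $S$ of duration $2h_2$ centered at that zero.

By Lemma \ref{small}(ii), the zeros of $J$ cut $S$ into at most $l+1$ pieces, on each of which $t$ is strictly monotone. By Lemma \ref{small}(iii), $q$ is strictly monotone on all of $S$. Thus for two different pieces, the difference of the values of $q$, as a function of $t$, has a fixed sign. By \eqref{duq}, the difference of the values of $\tu$ vanishes at most once. So $S$ carries at most $(l+1)^2$ crossings. There are few segments $S$, hence few near crossings.

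\paragraph{Far crossings.} Suppose the distance is greater than $\rho_0$. An injective immersion is bi-Lipschitz on compact sets, so \eqref{crossing} gives
$$|q(x)-q(x')|\geq\rho$$
for a tame number $\rho$. By \eqref{holder}, there is a tame $\varepsilon_0$ such that each $q_\alpha$ changes by at most $\rho/4$ when $t$ changes by at most $\varepsilon_0$. Apply Lemma \ref{levels} to
$$f(x,x')=\big(t(x')-t(x),\ (q(x)-q(x'))^2\big).$$
We obtain $\varepsilon\in(0,\varepsilon_0)$ and $\sigma\in(\rho/4,3\rho/4)$ such that the set
$$Z=\{(x,x')\in(\Gamma\cap U)^2:\ t(x')-t(x)=\varepsilon,\ |q(x)-q(x')|=\sigma\}$$
has few elements.

Fix an ordered pair of branches $\alpha,\beta$, and let $t_1<\dots<t_m$ be values of $t$ at which they have a far crossing. By Rolle's theorem for $\tu_\alpha-\tu_\beta$, there are $t_j^*\in(t_j,t_{j+1})$ with $q_\alpha(t_j^*)=q_\beta(t_j^*)$. Since $|q_\alpha-q_\beta|\geq\rho$ at $t_{j+1}$, we have $t_{j+1}-t_j^*>\varepsilon_0$. So the function
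$$t\mapsto|q_\alpha(t)-q_\beta(t+\varepsilon)|$$
is defined on $[t_j,t_j^*]$. It is at least $3\rho/4$ at $t_j$ and at most $\rho/4$ at $t_j^*$, so it equals $\sigma$ somewhere in between. These intervals are disjoint, and therefore
$$m\leq1+\sharp\big(Z\cap(\alpha\times\beta)\big).$$
Summing over $\alpha$ and $\beta$, the number of far crossings is at most $\sharp Z$ plus the square of the number of branches. So the far crossings are few as well, and Proposition \ref{line} is proved. \qed

\begin{thebibliography}{99}
\bibitem{Ag2} A. Agrachev, Compactness for sub-Riemannian length-minimizers and subanalyticity, Rend. Sem. Mat. Univ. Politec. Torino 56 (1998).
\bibitem{Ag} A. Agrachev, Any sub-Riemannian metric has points of smoothness, Dokl. Math. 79 (2009).
\bibitem{AL} A. Agrachev, P. Lee, Optimal transportation under nonholonomic constraints, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{AS} A. Agrachev, Yu. Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.
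\bibitem{ACS} P. Albano, P. Cannarsa, T. Scarinci, Partial regularity for solutions to subelliptic eikonal equations, C. R. Math. Acad. Sci. Paris 356 (2018).
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{AG} P. Angulo Ardoy, L. Guijarro, Balanced split sets and Hamilton-Jacobi equations, Calc. Var. Partial Differential Equations 40 (2011).
\bibitem{BE} M. Bardi, L. C. Evans, On Hopf's formulas for solutions of Hamilton-Jacobi equations, Nonlinear Anal. 8 (1984).
\bibitem{CR} P. Cannarsa, L. Rifford, Semiconcavity results for optimal control problems admitting no singular minimizing controls, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).
\bibitem{CaR} M. Castelpietra, L. Rifford, Regularity properties of the distance functions to conjugate and cut loci for viscosity solutions of Hamilton-Jacobi equations and applications in Riemannian geometry, ESAIM Control Optim. Calc. Var. 16 (2010).
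\bibitem{Ch} M. Chaperon, Lois de conservation et g\'eom\'etrie symplectique, C. R. Acad. Sci. Paris 312 (1991).
\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{GS} H. Gluck, D. Singer, Scattering of geodesic fields I, Ann. of Math. 108 (1978).
\bibitem{He} J. Hebda, Metric structure of cut loci in surfaces and Ambrose's problem, J. Differential Geom. 40 (1994).
\bibitem{Is} H. Ishii, A simple, direct proof of uniqueness for solutions of the Hamilton-Jacobi equations of eikonal type, Proc. Amer. Math. Soc. 100 (1987).
\bibitem{It} J. Itoh, The length of a cut locus on a surface and Ambrose's problem, J. Differential Geom. 43 (1996).
\bibitem{IT} J. Itoh, M. Tanaka, The Lipschitz continuity of the distance function to the cut locus, Trans. Amer. Math. Soc. 353 (2001).
\bibitem{LN} Y. Y. Li, L. Nirenberg, The distance function to the boundary, Finsler geometry, and the singular set of viscosity solutions of some Hamilton-Jacobi equations, Comm. Pure Appl. Math. 58 (2005).
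\bibitem{Li} P.-L. Lions, \emph{Generalized Solutions of Hamilton-Jacobi Equations}, Pitman, 1982.
\bibitem{Me} A. Mennucci, Regularity and variationality of solutions to Hamilton-Jacobi equations. Part I: regularity, ESAIM Control Optim. Calc. Var. 10 (2004).
\bibitem{PPS} G. Paternain, L. Polterovich, K. F. Siburg, Boundary rigidity for Lagrangian submanifolds, non-removable intersections, and Aubry-Mather theory, Mosc. Math. J. 3 (2003).
\bibitem{RT} L. Rifford, E. Tr\'elat, Morse-Sard type results in sub-Riemannian geometry, Math. Ann. 332 (2005).
\bibitem{Y} Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, Math. Ann. 264 (1983).
\end{thebibliography}

\end{document}
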